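\documentclass[a4paper]{article}

\usepackage{amssymb, times, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RDf}{\mathsf{RDf}_n}
\newcommand{\RCA}{\mathsf{RCA}_n}
\newcommand{\RPA}{\mathsf{RPA}_n}
\newcommand{\RPEA}{\mathsf{RPEA}_n}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\LDf}{L_{\mathsf{Df}_n}}
\newcommand{\LPEA}{L_{\mathsf{PEA}_n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tp}{tp}

\title{A short proof of bare canonicity for\\ representable cylindric and polyadic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

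\begin{document}

\maketitle

\begin{abstract}
Bulian and Hodkinson proved that in each finite dimension $n\geq3$, and in each signature between those of diagonal-free cylindric algebras and polyadic equality algebras, infinitely many non-canonical sentences are needed to axiomatise the representable algebras. We give a short proof of the full theorem. It treats one equation at a time instead of constructing representations, and it replaces random graphs by an explicit product of finite graphs.
\end{abstract}

\section{Introduction}

J\'onsson and Tarski \cite{JT51} embedded each boolean algebra with operators (BAO) into a complete atomic one, its \emph{canonical extension}. Classes of BAOs and first-order sentences that are preserved by this construction are called \emph{canonical}. Canonical axioms always define a canonical class, but the converse can fail badly. A canonical class is \emph{barely canonical} if each of its first-order axiomatisations has infinitely many non-canonical members.

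Hodkinson and Venema \cite{HV05} discovered this phenomenon, and showed that it occurs for representable relation algebras. Goldblatt and Hodkinson \cite{GH07} and Kikot \cite{Kikot15} gave further examples in modal logic. Our subject is the theorem of Bulian and Hodkinson \cite{BH13} that it occurs for the representable diagonal-free, cylindric, polyadic, and polyadic equality algebras of any finite dimension $n\geq3$. Their proof characterises representability for a class of three-sorted structures, by means of projections of ultrafilters, ultrafilter networks, patch systems, and a game. It also relies on Johnson's theorem on diagonal-free representations \cite{Johnson69}, on Goldblatt's results on inverse limits, and on an inverse system of random graphs from \cite{HV05}.

The proof given here uses none of these. It assumes only Ramsey's theorem, first-order compactness, Stone duality, and the classical fact that the representable polyadic equality algebras form a variety.

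Here is an outline. We attach an algebra $\A(G)$ to each graph $G$. When $G$ carries a suitable compact topology, $\A(G)$ is the canonical extension of an algebra $\Cl(G)$ of clopen sets. We then prove three things.
\begin{enumerate}
\item If $G$ is $\ell$-colourable, then $\A(G)$ violates a law of representable diagonal-free algebras that depends only on $\ell$. A linear order built into the atoms lets us see this directly.
\item Any given law of representable algebras holds in $\A(G)$ if colourings of $G$ need enough colours, and in $\Cl(G)$ if \emph{continuous} colourings do. The reason is that an equation sorts the nodes of $G$ into boundedly many classes, so it cannot distinguish the two ends of some edge.
\item There are $2$-colourable compact graphs whose continuous colourings need arbitrarily many colours. An infinite product of shift graphs will do.
\end{enumerate}
The theorem follows in a few lines.

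Several ingredients are borrowed. Our algebras are an ordered variant of those in \cite{HH09,BH13}, which descend from Monk's \cite{Monk69}. From the same papers come the use of Ramsey's theorem against representability, and the device of taking $n$ copies of a graph so that one is always spare. The closing compactness argument follows \cite{HV05,BH13}. Identifying objects that one formula cannot tell apart is familiar from modal filtration and from results on finite-variable axiomatisations such as \cite{Andreka97}. The sources of the graph theory are given in Section~\ref{ss:graphs}. What we add is the direct proofs of (1) and (2), and the observation that a product suffices for (3).

\paragraph{Layout of paper}
Section~\ref{sec:rels} fixes the terminology. Section~\ref{sec:graphs} introduces $\A(G)$ and $\Cl(G)$. Statements (1) and (2) are proved in Section~\ref{sec:chrom}, and (3) and the main theorem in Section~\ref{sec:appl}. Section~\ref{sec:end} has some closing remarks.

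\paragraph{Notation}
We fix a finite $n\geq3$. A natural number is the set of its predecessors, and $i,j$ always range over $n$. We write $[U]^m$ for the set of $m$-element subsets of $U$, and ${}^nU$ for the set of maps $v:n\to U$, viewed as tuples $(v_0,\dots,v_{n-1})$. The image of $v$ is $\im v$, and $v[I]=\{v_i\mid i\in I\}$. For tuples, $v\equiv_iw$ means that $v_j=w_j$ for all $j\neq i$. The map $[i/j]:n\to n$ sends $i$ to $j$ and fixes everything else.

Graphs are non-empty and undirected, and have no loops. A \emph{$k$-colouring} of $G$ is a map $G\to k$ giving different values to adjacent nodes, and $\chi(G)$ is the least $k$ for which there is one ($\infty$ if there is none). Finite sets carry the discrete topology.

\section{Algebras of relations}\label{sec:rels}

\subsection{Representations}

The signature $\LDf$ consists of the boolean symbols and unary symbols $c_i$. The signature $\LPEA$ has in addition constants $d_{ij}$ and a unary symbol $s_\tau$ for each $\tau:n\to n$. If $V=\prod_{i<n}U_i\neq\emptyset$, the boolean algebra $\wp(V)$ with the operations
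\[
c_iX=\{v\in V\mid v\equiv_iw\text{ for some }w\in X\}
\]
is a \emph{diagonal-free set algebra}. If $V={}^nU$, adding
\[
d_{ij}=\{v\in V\mid v_i=v_j\},\qquad s_\tau X=\{v\in V\mid v\circ\tau\in X\}
\]
gives a \emph{polyadic equality set algebra}. The classes $\RDf$ and $\RPEA$ consist of the algebras that embed into products of set algebras of the respective kind. It is standard that $\RPEA$ is a variety; see \cite{HMT85} for background.

For $\LDf\subseteq L\subseteq\LPEA$, let $\RL$ be the class of $L$-algebras with such a representation that respects all operations in $L$. Besides $\RDf$ and $\RPEA$, this covers the representable cylindric algebras $\RCA$ (omit the $s_\tau$) and polyadic algebras $\RPA$ (omit the $d_{ij}$). We need only two immediate consequences of the definition:
\begin{enumerate}
\item[(R1)] the $L$-reduct of any algebra in $\RPEA$ is in $\RL$;
\item[(R2)] the $\LDf$-reduct of any algebra in $\RL$ is in $\RDf$.
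\end{enumerate}

\subsection{Canonicity}

An \emph{$L$-BAO} is an $L$-expansion of a boolean algebra whose non-boolean unary operations preserve $0$ and $+$. The \emph{canonical extension} $\B^\sigma$ of an $L$-BAO $\B$ is the algebra of all sets of ultrafilters of $\B$, in which a constant $d$ denotes $\{\nu\mid d\in\nu\}$ and a non-boolean unary symbol $g$ denotes the operation
\[
Z\mapsto\{\nu\mid g[\mu]\subseteq\nu\text{ for some }\mu\in Z\}.
\]
This construction plainly commutes with taking reducts. An $L$-sentence is \emph{canonical} if it holds in $\B^\sigma$ whenever it holds in an $L$-BAO $\B$.

\section{Algebras from graphs}\label{sec:graphs}

\subsection{Atoms}

A \emph{pattern} is a total preorder $\preceq$ on $n$. Indices $i,j$ are \emph{tied} if $i\preceq j\preceq i$, and the \emph{rank} of the pattern is the number of classes of tied indices. Two patterns \emph{agree off $i$} if they have the same restriction to $n\setminus\{i\}$. An $n$-tuple $v$ in a linear order has the pattern $\{(i,j)\mid v_i\leq v_j\}$. Every pattern arises from a tuple in ${}^nn$, so there are at most $n^n$ patterns.

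Let $G$ be a graph. The elements of $G\times n$ are called \emph{labels}. Labels $(g,i)$ and $(g',j)$ are \emph{adjacent} if $i\neq j$ or $g,g'$ are adjacent in $G$. We call each $G\times\{i\}$ a \emph{copy} of $G$.

\begin{definition}
Let $W$ be a linear order with $1\leq|W|\leq n$. A \emph{labelling} of $W$ is a map $\lambda:[W]^{n-1}\to G\times n$ such that, if $|W|=n$, some two values of $\lambda$ are adjacent. For $v\in{}^nW$ we put $\tp(v,\lambda)=(\pi,a_0,\dots,a_{n-1})$, where $\pi$ is the pattern of $v$ and
\[
a_i=\begin{cases}\lambda(v[n\setminus\{i\}])&\text{if }|v[n\setminus\{i\}]|=n-1,\\ *&\text{otherwise.}\end{cases}
\]
Any $a=\tp(v,\lambda)$ obtained in this way is an \emph{atom}, and $\At(G)$ is the set of atoms.
\end{definition}

The atoms with a given pattern $\pi$ form a \emph{block} of $\At(G)$. There are three kinds of block.
\begin{itemize}
\item If $\pi$ has rank less than $n-1$, the block has one atom, and all its $a_i$ are $*$.
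\item If $\pi$ has rank $n-1$, the block has one atom $\langle\pi,p\rangle$ for each label $p$. It has $a_i=p$ at the two tied indices and $*$ elsewhere. We identify this block with $G\times n$.
\item If $\pi$ has rank $n$, we identify the block with the set $R$ of all tuples of labels $(a_0,\dots,a_{n-1})$ having two adjacent entries.
\end{itemize}

The atom $a=\tp(v,\lambda)$ records the order on $\im v$ and the labels of all its $(n-1)$-element subsets. So for $\tau:n\to n$, the atom $a^\tau=\tp(v\circ\tau,\lambda)$ depends only on $a$ and $\tau$. For atoms $a,b$, write $a\equiv_ib$ if their patterns agree off $i$ and $a_i=b_i$. When $j\neq i$, these are exactly the data that $a^{[i/j]}$ retains from $a$. Hence
\begin{equation}\label{e:equiv}
a\equiv_ia^{[i/j]},\qquad\text{and}\qquad a\equiv_ib\iff a^{[i/j]}=b^{[i/j]}\qquad(j\neq i).
\end{equation}

\begin{definition}
$\A(G)$ is the $\LPEA$-BAO of all subsets of $\At(G)$, with
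\begin{align*}
c_iX&=\{a\mid a\equiv_ib\text{ for some }b\in X\},\\
d_{ij}&=\{a\mid i,j\text{ are tied in the pattern of }a\},\\
s_\tau X&=\{a\mid a^\tau\in X\}.
\end{align*}
\end{definition}

\subsection{Canonical extensions}

A topology on $G$ induces product and subspace topologies on $G\times n$ and $R$. We then regard $\At(G)$ as the topological sum of its blocks. If $G$ is discrete, so is $\At(G)$.

\begin{definition}
A \emph{Stone graph} is a graph $G$ on a Stone space (a compact Hausdorff space with a base of clopen sets) such that the edge relation is closed in $G^2$, and for each open $O\subseteq G$, the set $N(O)$ of nodes with a neighbour in $O$ is open. We write $\Cl(G)$ for the set of clopen subsets of $\At(G)$.
\end{definition}

The next lemma is an instance of the usual duality for descriptive frames.

\begin{lemma}\label{lem:stone}
If $G$ is a Stone graph, then $\Cl(G)$ is a subalgebra of $\A(G)$, and $\Cl(G)^\sigma\cong\A(G)$.
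\end{lemma}

\begin{proof}
Clearly $G\times n$ is a Stone graph too. The set $R$ is the union of the closed sets $R_{jk}=\{p\in{}^n(G\times n)\mid p_j,p_k\text{ are adjacent}\}$ for $j<k<n$. So $\At(G)$ is a Stone space. Each coordinate projection $R\to G\times n$ is an open map: if the $O_i$ are open and $R_{jk}\cap\prod_iO_i$ is non-empty, then its $j$th projection is $O_j\cap N(O_k)$, its $k$th is $O_k\cap N(O_j)$, and its $i$th is $O_i$ for all other $i$.

The map $a\mapsto a^\tau$ takes each block into a single block. There it is a map onto a one-point block, the identity on $G\times n$, a projection $R\to G\times n$, or a permutation of the coordinates of $R$. So it is continuous and open. Let $X$ be clopen. Then so is $s_\tau X$. By \eqref{e:equiv}, $c_iX=\rho^{-1}[\rho[X]]$, where $\rho(a)=a^{[i/j]}$ and $j\neq i$. As $\rho[X]$ is open and compact, $c_iX$ is clopen. Each $d_{ij}$ is a union of blocks. Thus $\Cl(G)$ is a subalgebra.

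By Stone duality, $a\mapsto\mu_a=\{X\in\Cl(G)\mid a\in X\}$ is a bijection from $\At(G)$ to the set of ultrafilters of $\Cl(G)$. We have $d_{ij}\in\mu_a$ iff $a\in d_{ij}$. Next, $s_\tau[\mu_b]\subseteq\mu_a$ iff every clopen neighbourhood of $b$ contains $a^\tau$, iff $b=a^\tau$. Finally, $c_i[\mu_b]\subseteq\mu_a$ iff every clopen neighbourhood of $b$ meets the $\equiv_i$-class of $a$. That class is a fibre of $\rho$, and so closed, so this holds iff $b\equiv_ia$. The bijection therefore induces the required isomorphism.
\end{proof}

\section{Chromatic number and representability}\label{sec:chrom}

\subsection{Small chromatic number refutes a fixed law}

In a diagonal-free set algebra the coordinates range over unrelated sets. As in \cite{Johnson69}, we use the abstract diagonals to link them. We need only link a single increasing sequence, and the order will supply one.

\begin{proposition}\label{prop:small}
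For each finite $\ell\geq1$ there is an $\LDf$-sentence $\psi_\ell$ that is true in $\RDf$, and false in $\A(G)$ for every graph $G$ with $\chi(G)\leq\ell$.
\end{proposition}

\begin{proof}
A \emph{profile} is a pair $(\pi,\kappa)$, where $\pi$ is a pattern, $\kappa:n\to n\ell$, and
\begin{enumerate}
\item[(P1)] $\kappa(i)=\kappa(j)$ whenever $i,j$ are tied in $\pi$;
\item[(P2)] if $\pi$ has rank $n$, then $\kappa$ is not constant.
\end{enumerate}
Write $(\pi,\kappa)\equiv_i(\pi',\kappa')$ if $\pi,\pi'$ agree off $i$ and $\kappa(i)=\kappa'(i)$. There are finitely many profiles. Let $\psi_\ell$ say that if $0\neq1$, then there are no pairwise disjoint elements $e_q$ (possibly zero), one for each profile $q$, that have sum $1$ and satisfy
\begin{enumerate}
\item[(a)] $e_q\cdot c_ie_{q'}=0$ whenever $q\not\equiv_iq'$;
\item[(b)] $e_q\leq c_i\sum\{e_{q'}\mid q'\text{ has pattern }\pi\}$ whenever $\pi$ agrees off $i$ with the pattern of $q$.
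\end{enumerate}

Suppose that $\chi(G)\leq\ell$. Take an $n\ell$-colouring of $G\times n$, and give $*$ the colour $0$. Replacing each entry $a_i$ of an atom by its colour yields a profile. Let $e_q$ be the set of atoms that yield $q$. These sets partition $\At(G)$, and (a) is clear. For (b), let $a$ be an atom whose pattern agrees off $i$ with $\pi$, and take a tuple $w$ with pattern $\pi$. We need a labelling of $\im w$ that gives $w[n\setminus\{i\}]$ the label $a_i$ if $a_i\neq*$. The other labels can be chosen freely. If $|\im w|=n$, there are $n-1\geq2$ of them, and we make two of them adjacent. So $\A(G)\not\models\psi_\ell$.

Now assume for contradiction that $\psi_\ell$ fails in some member of $\RDf$. Projecting onto a factor of a representation, we obtain such elements $e_q$ in a set algebra $\wp(V)$, where $V=\prod_iU_i\neq\emptyset$. We may take the $U_i$ to be pairwise disjoint. Each point $x\in V$ lies in exactly one $e_q$, and so has a profile $q=(\pi_x,\kappa_x)$.

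\medskip\noindent\textbf{Step 1: an increasing sequence.}
Let $i\neq j$. Changing the other coordinates one at a time and using (a), we see that the restriction of $\pi_x$ to $\{i,j\}$ depends only on $x_i$ and $x_j$. Write $x_i\prec x_j$ if it puts $i$ strictly below $j$. Call $x$ \emph{level} if $\pi_x$ has rank $1$.

Let $x,y$ be level, with $x_i\prec y_j$, and let $k\in n\setminus\{i,j\}$. The pattern of a point with coordinates $x_i,y_j,x_k$ shows that $x_k\prec y_j$. Similarly, $x_i\prec y_k$. So either index may be replaced by a third one. As $n\geq3$, such replacements lead from $(i,j)$ to every ordered pair of distinct indices; for example, $(i,j),(k,j),(k,i),(j,i)$. Thus if $x_i\prec y_j$ for some distinct $i,j$, then this holds for all distinct $i,j$. In that case we write $x<y$. This relation on level points is transitive, because $x_0\prec y_1\prec z_2$ implies $x_0\prec z_2$.

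By (b), we can change the coordinates $1,\dots,n-1$ of any point in turn, tying each with $0$. So each $u\in U_0$ is the $0$th coordinate of a level point. Also by (b), for each level $x$ there is $u\in U_0$ with $x_1\prec u$, and hence there is a level $y>x$. We obtain level points $x^0<x^1<\cdots$.

\medskip\noindent\textbf{Step 2: Ramsey's theorem.}
For $t\in{}^n\omega$, put $x(t)=(x_0^{t_0},\dots,x_{n-1}^{t_{n-1}})\in V$. By Step~1, $\pi_{x(t)}$ is the pattern of $t$. By (a), there are maps $\gamma_i:{}^{n-1}\omega\to n\ell$ with
\[
\kappa_{x(t)}(i)=\gamma_i(t_0,\dots,t_{i-1},t_{i+1},\dots,t_{n-1})\quad\text{for all }t.
\]
Applying (P1) to the tuples $t$ with $t_i=t_{i+1}$ gives $\gamma_i=\gamma_{i+1}$ for each $i<n-1$. So all the $\gamma_i$ are equal. By Ramsey's theorem, there are $t_0<\dots<t_{n-1}$ such that $\gamma_0$ is constant on the increasing $(n-1)$-tuples drawn from them. Then $\pi_{x(t)}$ has rank $n$ and $\kappa_{x(t)}$ is constant, contrary to (P2).
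\end{proof}

\subsection{Large chromatic number secures any given law}

\begin{proposition}\label{prop:large}
For each $\LPEA$-sentence $\varphi$ true in $\RPEA$, there is a finite $k\geq1$ such that
\begin{enumerate}
\item[(i)] $\A(G)\models\varphi$ for every graph $G$ with no $k$-colouring;
\item[(ii)] $\Cl(G)\models\varphi$ for every Stone graph $G$ with no continuous $k$-colouring.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, $\varphi$ follows from finitely many equations valid in the variety $\RPEA$. Taking a sum of symmetric differences, we may suppose that $\varphi$ is a single equation $t=0$. Let $t$ have $m$ subterms, and put $k=2^{mn^n}$.

We prove both parts together, giving $G$ the discrete topology in (i). Suppose that $t$ has a non-empty value under some assignment of clopen subsets of $\At(G)$ to its variables. We will refute $t=0$ in a set algebra, which is a contradiction.

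Let $\X$ be the set of values of the subterms of $t$; these are all clopen. For atoms $a,b$, write $a\approx b$ if they belong to the same members of $\X$. Call labels $p,q$ \emph{alike} if $\langle\pi,p\rangle\approx\langle\pi,q\rangle$ for every pattern $\pi$ of rank $n-1$. This equivalence relation has at most $k$ classes, all clopen. As $G$ has no continuous $k$-colouring,
\begin{equation}\label{e:edge}
\text{each copy of $G$ contains two labels that are adjacent and alike.}
\end{equation}

A \emph{network} is a non-empty linear order $U$ together with a labelling $\lambda_W$ of each $W\subseteq U$ with $1\leq|W|\leq n$, such that
\[
\lambda_W(F)\text{ and }\lambda_F(F)\text{ are alike for all }F\in[W]^{n-1}.
\]
We abbreviate $\lambda_F(F)$ to $\lambda(F)$, and define $f:{}^nU\to\At(G)$ by $f(v)=\tp(v,\lambda_{\im v})$. Then
\begin{equation}\label{e:sub}
f(v\circ\tau)\approx f(v)^\tau\quad\text{for all }v\in{}^nU\text{ and }\tau:n\to n.
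\end{equation}
Indeed, both atoms have the pattern of $v\circ\tau$. If its rank is $n-1$ their labels are alike, and otherwise the atoms are equal.

\medskip\noindent\textbf{Step 1: adding a witness.}
\emph{Given a finite network $U$, a tuple $v\in{}^nU$, and an atom $b\equiv_if(v)$, there is a finite network extending $U$ and containing a tuple $w\equiv_iv$ with $f(w)\approx b$.}

If $i$ is tied with some $j\neq i$ in the pattern of $b$, then \eqref{e:equiv} and \eqref{e:sub} give
\[
b=b^{[i/j]}=f(v)^{[i/j]}\approx f(v\circ[i/j]),
\]
and no extension is needed. Otherwise, insert a new point $z$ into the order $U$ in such a way that the tuple $w\equiv_iv$ with $w_i=z$ has the pattern of $b$. We must label the sets of size $n-1$ or $n$ that contain $z$; smaller sets have the empty labelling.

Let $W=\im w$, and let $\lambda_W$ be the labelling with $\tp(w,\lambda_W)=b$. If $|W|=n$, the old set $B=W\setminus\{z\}$ receives the label $\lambda_W(B)=b_i=f(v)_i=\lambda_{\im v}(B)$. So $\lambda_W(B)$ and $\lambda(B)$ are alike, as required. For each $F\in[W]^{n-1}$ containing $z$, put $\lambda(F)=\lambda_W(F)$. There are at most $n-1$ such $F$, so some copy of $G$ contains none of their labels. Using \eqref{e:edge}, choose $p,q$ in that copy that are adjacent and alike. Put $\lambda(F)=p$ for all other sets $F$ of size $n-1$ containing $z$. Observe that now $q$ is adjacent to $\lambda(F)$ for \emph{every} set $F$ of size $n-1$ containing $z$.

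It remains to label each set $Y\neq W$ of size $n$ containing $z$. As $n\geq3$, there are distinct $F,F'\in[Y]^{n-1}$ containing $z$. Since $F\cup F'=Y\not\subseteq W$, we may suppose that $F\not\subseteq W$, so that $\lambda(F)=p$. Let $\lambda_Y$ agree with $\lambda$ on $[Y]^{n-1}$, except that $\lambda_Y(F)=q$. This is a labelling because $q$ is adjacent to $\lambda(F')$, and it meets the network condition because $p,q$ are alike. We now have a network in which $f(w)=b$.

\medskip\noindent\textbf{Step 2: evaluating the term.}
Take an atom $\tp(u,\lambda^0)$ in the value of $t$. The restrictions of $\lambda^0$ make $\im u$ into a finite network in which $f(u)$ is this atom. Extending a network does not change the existing values of $f$, and a finite network has only finitely many triples $(v,i,X)$ with $X\in\X$. So we can apply Step~1 $\omega$ times, attending eventually to every triple that appears. The union is a network $U$ such that for all $v\in{}^nU$, $i<n$, and $X\in\X$,
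\begin{equation}\label{e:wit}
f(v)\in c_iX\ \Longrightarrow\ f(w)\in X\text{ for some }w\equiv_iv.
\end{equation}
If $c_iX\in\X$, the converse holds too. For let $w\equiv_iv$ and $f(w)\in X$. Take $\tau=[i/j]$ with $j\neq i$. Then $v\circ\tau=w\circ\tau$, so by \eqref{e:equiv} and \eqref{e:sub},
\[
f(w)\equiv_if(w)^\tau\approx f(v)^\tau\equiv_if(v).
\]
As $c_iX$ contains $f(w)$ and is closed under both $\equiv_i$ and $\approx$, it contains $f(v)$.

Define $h:\A(G)\to\wp({}^nU)$ by $h(X)=f^{-1}[X]$. This map preserves the boolean operations. It preserves each $d_{ij}$, since $f(v)$ has the pattern of $v$. By \eqref{e:sub}, $h(s_\tau X)=s_\tau h(X)$ for $X\in\X$. By \eqref{e:wit} and its converse, $h(c_iX)=c_ih(X)$ whenever $X,c_iX\in\X$. Now compose the given assignment with $h$. By induction, each subterm of $t$ that had value $X$ has value $h(X)$ in the set algebra $\wp({}^nU)$. In particular, the value of $t$ there contains $u$, so $t=0$ fails.
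\end{proof}

\section{Applications}\label{sec:appl}

\subsection{A product of finite graphs}\label{ss:graphs}

To apply the two propositions, we need graphs that are easy to colour but hard to colour continuously. We combine three known ideas: the shift graphs of Erd\H os and Hajnal \cite{EH68}, a counting argument from work on Hedetniemi's conjecture (see \cite{ES85,Zhu98}), and the fact that an infinite product of graphs can lose all odd cycles (cf.\ \cite{Miller68}). All three take only a few lines to prove.

\begin{lemma}\label{lem:shift}
For all finite $s\geq0$ and $m\geq1$, there is a finite graph with no $m$-colouring, no isolated nodes, and no closed walk of odd length at most $s$.
\end{lemma}

\begin{proof}
Take as nodes the strictly increasing $(2s+1)$-tuples from a finite linear order. Whenever $u_0<\dots<u_{2s+1}$, join $(u_0,\dots,u_{2s})$ to $(u_1,\dots,u_{2s+1})$. By the finite Ramsey theorem, there is no $m$-colouring if the order is large enough.

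Given a closed walk of length $r\leq s$, follow the middle entry of its first node. Each step moves this entry one place to the left or right, and in $r$ steps it cannot drop out of the tuple. It finishes in its original place, so $r$ is even. Deleting the isolated nodes affects neither property.
\end{proof}

In a product of graphs, two nodes are adjacent if they are adjacent in every coordinate.

\begin{proposition}\label{prop:graph}
For each finite $k\geq1$, there is a $2$-colourable Stone graph with no continuous $k$-colouring.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:shift} to choose finite graphs $H_0,H_1,\dots$ in turn, such that $H_s$ has no isolated nodes and no closed walk of odd length at most $s$, and
\[
\chi(H_0)>k,\qquad\chi(H_{s+1})>k^{|P_s|},\quad\text{where }P_s=H_0\times\dots\times H_s.
\]
We show by induction that $\chi(P_s)>k$. Assume this for $s$, and let $\gamma:P_s\times H_{s+1}\to k$ be any map. There are only $k^{|P_s|}$ maps $P_s\to k$, so $\gamma(-,y)=\gamma(-,y')$ for some adjacent $y,y'\in H_{s+1}$. By assumption, there are adjacent $x,x'\in P_s$ with $\gamma(x,y)=\gamma(x',y)$. Then $\gamma(x,y)=\gamma(x',y')$, so $\gamma$ is not a colouring of $P_{s+1}$.

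Let $P=\prod_{s<\omega}H_s$, with the product topology. This is a Stone space, and the edge relation is closed. Since $N(\prod_sO_s)=\prod_sN(O_s)$ and $N(H_s)=H_s$, the operator $N$ takes basic open sets to open sets. So $P$ is a Stone graph. A closed walk of odd length $s$ in $P$ would project to one in $H_s$. So there is none, and $P$ is $2$-colourable.

By compactness of $P$, a continuous map $P\to k$ factors through the projection onto some $P_s$. Every edge of $P_s$ lifts to an edge of $P$, as each later factor has an edge. So a continuous $k$-colouring of $P$ would give a $k$-colouring of $P_s$, which is impossible.
\end{proof}

\subsection{Canonical axiomatisations}

\begin{theorem}[Bulian and Hodkinson \cite{BH13}]\label{thm:main}
Let $3\leq n<\omega$ and $\LDf\subseteq L\subseteq\LPEA$. If a set $T$ of first-order sentences axiomatises $\RL$, then infinitely many members of $T$ are not canonical.
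\end{theorem}

\begin{proof}
Suppose not, and let $\beta$ be the conjunction of the non-canonical members of $T$. By (R1), every member of $T$ is true in $\RPEA$. We make three choices.
\begin{enumerate}
\item By Proposition~\ref{prop:large}(i), choose a finite $\ell\geq2$ such that $\A(G)\models\beta$ whenever $\chi(G)\geq\ell$.
\item By (R2) and Proposition~\ref{prop:small}, $T\models\psi_\ell$. By compactness, choose a finite conjunction $\varphi$ of canonical members of $T$ with $\beta\wedge\varphi\models\psi_\ell$.
\item Choose $k$ for $\varphi$ as in Proposition~\ref{prop:large}.
\end{enumerate}
Let $G$ be the disjoint union of the graph given by Proposition~\ref{prop:graph} for this $k$ and a complete graph on $\ell$ nodes, with the sum topology. Then $G$ is a Stone graph with no continuous $k$-colouring, and $\chi(G)=\ell$.

By the choice of $k$, we have $\Cl(G)\models\varphi$. As $\varphi$ is canonical, Lemma~\ref{lem:stone} gives $\A(G)\models\varphi$. By the choice of $\ell$, we also have $\A(G)\models\beta$. Hence $\A(G)\models\psi_\ell$, contradicting Proposition~\ref{prop:small}.
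\end{proof}

\begin{corollary}
For finite $n\geq3$, none of $\RDf$, $\RCA$, $\RPA$, and $\RPEA$ can be axiomatised by adding finitely many first-order sentences to a set of canonical sentences, such as a set of Sahlqvist equations.
\end{corollary}

\begin{proof}
Each of these classes is of the form $\RL$.
\end{proof}

\section{Conclusion}\label{sec:end}

The theorem comes down to the gap between continuous and arbitrary colourings of a compact graph: the algebra $\Cl(G)$ contains only the former, and its canonical extension contains them all. Nothing about $\RL$ was used beyond (R1) and (R2), so the result holds for every elementary class with these two properties. Finiteness of $n$ is used in counting patterns and in applying Ramsey's theorem, and the argument as it stands does not address the infinite-dimensional questions raised in \cite{BH13}.

\end{document}
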